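\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Cones and horns by a gradient flow]
{Cones and Horns on Real Analytic Surfaces:\\ A Short Proof by a Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\R^N$ be a compact real analytic surface with isolated
singularities, with the metric it inherits from an analytic Riemannian metric
on $\R^N$. Let $r$ be the ambient distance from a point $p\in V$. We give short
proofs of the following results of Grieser:
\begin{enumerate}
\item Near $p$, the surface is quasi-isometric to finitely many cones and horns
with a common tip.
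\item On each component of a punctured neighborhood of $p$, the function $r$ and
normalized arc length $\theta$ on its level curves are coordinates in which the
metric is $dr^2+(l(r)/2\pi)^2d\theta^2$, up to a factor $1+O(r^\alpha)$. Here
$l(r)$ is the length of the level curve.
\item $l(r)$ is asymptotic to a constant times a rational power of $r$.
\end{enumerate}
The proofs follow the gradient flow of $r$ and count points in level sets. They
need no resolution of singularities, no curvature estimate, and no subdivision
of the surface into triangles or charts.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of a real analytic surface close to a singular
point. Throughout, $V\subset\R^N$ is a compact set that is cut out locally by
finitely many real analytic equations. We assume that removing finitely many
points from $V$ leaves a smooth two-dimensional submanifold $V_0$. We fix a real
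analytic Riemannian metric $g$ on $\R^N$ and write $\dist$ for its distance
function. The intrinsic distance $d$ on $V$ is the infimum of the $g$-lengths of
connecting curves in $V$.

Two metric spaces are {\em quasi-isometric} if there is a bi-Lipschitz bijection
between them. The spaces with which $V$ will be compared are the following. Let
$S^1=\R/2\pi\mathbb{Z}$. The {\em horn} of exponent $\gamma\geq1$ and height
$\eps$ consists of $(0,\eps)\times S^1$, with the Riemannian distance of
$$dr^2+r^{2\gamma}d\theta^2,$$
and of one further point, the tip, at distance $r$ from $(r,\theta)$. For
$\gamma=1$ one speaks of a {\em cone}. To {\em glue} several horns, identify
their tips, and let the distance between points of different horns be the sum of
their distances from the tip.

\begin{theorem}\label{thorns}
For every $p\in V$ there are rational numbers $\gamma_1,\dots,\gamma_n\geq1$
such that some neighborhood of $p$ in $(V,d)$ is quasi-isometric to the space
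glued from horns with these exponents.
\end{theorem}

The main work is in a more precise statement, which names the map and shows that
its distortion disappears at $p$. For Riemannian metrics $h,h'$ we write
$h\approx_A h'$ if $A^{-1}h'\leq h\leq Ah'$ at every point. Let
$B_\eps(p)=\{x\in V:\dist(x,p)<\eps\}$.

\begin{theorem}\label{tmain}
There are constants $C,\alpha>0$, depending on $V$ and $g$ alone, with the
following property. Let $p\in V$, let $\eps_0>0$ be small enough, and let $K$ be
a connected component of $B_{\eps_0}(p)\setminus\{p\}$. Denote by $l(r)$ the
length of $K_r=\{x\in K:\dist(x,p)=r\}$. Then there is a diffeomorphism
$\Phi:(0,\eps_0)\times S^1\to K$ with
\begin{equation}\label{eqnatural}
\dist(\Phi(r,\theta),p)=r,\qquad |\partial\Phi/\partial\theta|_g=l(r)/2\pi,
\end{equation}
such that, for every $\eps\leq\eps_0$,
\begin{equation}\label{eqmain}
\Phi^*g\ \approx_{1+C\eps^\alpha}\
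dr^2+\Big(\frac{l(r)}{2\pi}\Big)^2d\theta^2
\qquad\text{on }(0,\eps)\times S^1.
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of Grieser \cite{Gr}, and our purpose is to give
a short proof of them. The method also yields the first term of $l(r)$. This is
a supplement, and is not used for the two theorems above.

\begin{theorem}\label{tlead}
For each $K$ there are $c,\beta>0$ and a rational $\gamma\geq1$ such that
$l(r)=cr^\gamma(1+O(r^\beta))$ as $r\to0$.
\end{theorem}

\medskip\noindent
{\bf Outline of the proofs:}
Suppose for the moment that $p=0$ and that $g$ is Euclidean, and let $e=x/r$ be
the radial unit vector. If $V$ is a union of straight rays, then $e$ is tangent
to $V$. Its flow dilates the curves $K_r$, and so preserves normalized arc
length. In general, the gradient of $r$ on $V$, scaled to increase $r$ at unit
rate, has the form $e+W$. We make two observations about the error $W$:
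\begin{enumerate}
\item $W=O(r^\alpha)$. One reads this off from the Puiseux series of a curve
along which the error is largest.
\item The {\em total variation} of $W$ along $K_r$ is also $O(r^\alpha)$,
because each coordinate of $W$ takes almost every value a bounded number of
times on $K_r$.
\end{enumerate}
Under the flow of $e+W$, the length $\lambda$ of an arc of $K_r$ changes at the
rate $\lambda/r$, with an error bounded by the total variation of $W$. The term
$\lambda/r$ drops out when arc length is normalized. Hence the curves
$\theta=\mathrm{const}$ have velocity $e+O(r^\alpha)$, which gives Theorem
\ref{tmain}. This computation is in Section \ref{secflow}, and the two
observations are proved in Section \ref{secest}.

Applied to the coordinate functions, the count in (2) shows that $l(r)$ is
comparable to the diameter of $K_r$. This leads to Theorem \ref{thorns} in
Section \ref{sechorns}. Averaging over all linear functions gives Theorem
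\ref{tlead} in Section \ref{seclead}.

\medskip\noindent
{\bf Further remarks and related work:}
From subanalytic geometry we use two standard facts, stated in Section
\ref{secest}: uniform finiteness, and Puiseux expansion in one variable. Neither
requires resolution of singularities. The proofs apply without change if $V$ is
a compact subanalytic set that is a smooth surface outside a finite set.

The only earlier proof of Theorem \ref{tmain} known to us is that of \cite{Gr}.
It obtains local parametrizations from an embedded resolution, bounds the total
geodesic curvature of $K_r$ by uniformizing a set of unit normals, and carries
an estimate around $K_r$ from chart to chart. Theorem \ref{thorns} is then
deduced from an expansion of $l(r)$, found by the Mellin transform and a further
resolution. We keep Grieser's idea of passing from an auxiliary parametrization
to normalized arc length by the first variation of length. The new step is
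observation (2). It bounds the first variation directly, without the integration
by parts that introduces curvature, and it applies to a single flow defined on
all of $K$.

For the Euclidean metric, Theorem \ref{thorns} is also due to Birbrair
\cite{Bi1,Bi2}; see \cite{BG} for a survey. He decomposes the surface into
H\"older triangles and simplifies the resulting complex. His theory covers
non-isolated singularities, which we do not treat, but it does not give Theorem
\ref{tmain}.

The individual tools are classical. Flowing transversally to small spheres is
Milnor's way of proving the local cone structure \cite{Mi}. Observation (1) is
Whitney's condition at a point, with a rate, proved by the usual curve selection
argument. Combining Banach's formula \cite{Ba} with uniform finiteness is a
common device in tame geometry. The closest recent work is by Pinheiro, Sampaio
and da Silva \cite{PSS}. They use the same flow, observation (1) without the
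rate, and uniform finiteness to prove a Gauss--Bonnet formula for o-minimal
surfaces in Euclidean space, also without resolution. Mosca \cite{Mo} uses
Whitney's condition and the bound $l(r)=O(r)$ to determine the conformal type of
the puncture.

As noted in \cite{Gr}, a theorem of Lion and Rolin \cite{LR} gives
$l=l_1+l_2\log r$ with convergent Puiseux series $l_1,l_2$, but does not exclude
a logarithm in the first term. Theorem \ref{tlead} excludes it, so the two
together recover the full expansion \cite[Theorem 1.3]{Gr}. We neither use nor
reprove that expansion, or the Gauss--Bonnet and $L^2$ theorems of \cite{Gr}.

\section{Construction of the parametrization}\label{secflow}

Here we prove Theorem \ref{tmain}, assuming two lemmas whose proofs are in the
next section. We may suppose that $p$ is not an isolated point of $V$.

We work in geodesic normal coordinates $x=(x_1,\dots,x_N)$ centered at $p$, on a
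small closed ball in which $V$ has no singular point except possibly $p$. These
coordinates are analytic, and $r=\dist(\cdot,p)$ is the Euclidean norm $\|x\|$.
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar
product of $g$. The norms $|\cdot|$ and $\|\cdot\|$ are uniformly equivalent on
the ball. By the Gauss lemma, $e=x/r$ satisfies
$$|e|=1,\qquad \langle e,v\rangle=dr(v)\quad\text{for all vectors }v.$$
Put $S=B_{\eps_0}(p)\setminus\{p\}$, with $\eps_0\leq1$ small. The letter $C$
denotes constants that may change from line to line and, until the last step,
may depend on $p$.

The {\em definable} (or globally subanalytic) sets form the smallest family of
subsets of the spaces $\R^n$ that contains the semialgebraic sets and the graphs
of analytic functions restricted to compact cubes, and is closed under products,
finite unions, complements and projections. A map is definable if its graph is.
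Thus anything specified from definable data by finitely many equations,
inequalities and quantifiers over real variables is definable. This applies to
$S$, to the coefficients of $g$ on our ball, and to the family of tangent planes
$T_xV$, which are limits of secants.

\begin{lemma}\label{lradial}
For small $\eps_0$ there are $\alpha\in(0,1]$ and a smooth definable map
$W:S\to\R^N$ such that $X=e+W$ is tangent to $S$ and
$$dr(X)=1,\qquad |W|\leq Cr^\alpha.$$
If $p\in V_0$, one can take $\alpha=1$.
\end{lemma}

Since $V$ is closed, $r:S\to(0,\eps_0)$ is proper. Along an integral curve of
$X$ the function $r$ grows at unit rate, so the curve exists for all
$r\in(0,\eps_0)$. The flow therefore identifies $S$ with the product of
$(0,\eps_0)$ and one level set of $r$. That level set is a compact
one-dimensional manifold, hence a finite union of circles. So $S$ has finitely
many components $K$, and for each of them we get a diffeomorphism
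\begin{equation}\label{eqflow}
F:(0,\eps_0)\times S^1\to K,\qquad \|F(r,s)\|=r,\qquad F_r=\frac Fr+W\circ F.
\end{equation}
Subscripts $r,s,\theta$ on maps denote partial derivatives. Decreasing $\eps_0$
merely restricts $F$.

For a smooth function $f$ on $K$, let $\int_{K_r}|df|$ be its total variation
along the circle $K_r$, and let $\osc_{K_r}f=\max_{K_r}f-\min_{K_r}f$.

\begin{lemma}\label{lvar}
For every smooth definable $f:K\to\R$ there is a number $M$ such that
$$\int_{K_r}|df|\leq M\osc_{K_r}f\qquad\text{for all }r\in(0,\eps_0).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tmain}]
{\em Step 1: How arcs stretch.} Put
$$\lambda(r,s)=\int_0^s|F_s(r,\sigma)|\,d\sigma,\qquad\text{so that}\quad
l(r)=\lambda(r,2\pi).$$
By (\ref{eqflow}) we have $F_{rs}=F_s/r+(W\circ F)_s$. Differentiate
$|F_s|^2=\sum g_{ij}(F)F^i_sF^j_s$ with respect to $r$. Since $F_r$ and the
first derivatives of the $g_{ij}$ are bounded, this gives
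$$\partial_r|F_s|=\frac{\langle F_{rs},F_s\rangle}{|F_s|}+O(|F_s|)
=\frac{|F_s|}{r}+O\big(|(W\circ F)_s|+|F_s|\big).$$
Now integrate in $s$, and apply Lemma \ref{lvar} to the coordinates $W_j$ of $W$
and to the functions $x_j$. Their oscillations on $K_r$ are at most $Cr^\alpha$
and $2r$, respectively. Hence, for $0\leq s\leq2\pi$,
\begin{equation}\label{eqkey}
\Big|\lambda_r-\frac\lambda r\Big|
\leq C\sum_{j=1}^N\int_{K_r}\big(|dW_j|+|dx_j|\big)\leq Cr^\alpha.
\end{equation}
The case $s=2\pi$ reads $|l'-l/r|\leq Cr^\alpha$.

{\em Step 2: Normalizing.} Let $\theta(r,s)=2\pi\lambda(r,s)/l(r)$. We have
$\theta_s>0$ and $\theta(r,s+2\pi)=\theta(r,s)+2\pi$. So
$$\Phi(r,\theta(r,s))=F(r,s)$$
defines a diffeomorphism $\Phi:(0,\eps_0)\times S^1\to K$, and it satisfies
(\ref{eqnatural}). Differentiation in $r$ gives
$\Phi_r=e+W-\theta_r\Phi_\theta$. For $0\leq s\leq 2\pi$ we have
$0\leq\lambda/l\leq1$, so (\ref{eqkey}) yields
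$$|\theta_r\Phi_\theta|=\Big|\lambda_r-\frac{\lambda}{l}\,l'\Big|
=\Big|\Big(\lambda_r-\frac\lambda r\Big)
-\frac\lambda l\Big(l'-\frac lr\Big)\Big|\leq Cr^\alpha.$$
Together with Lemma \ref{lradial}, this proves
\begin{equation}\label{eqradial}
|\Phi_r-e|\leq Cr^\alpha.
\end{equation}

{\em Step 3: Comparing the metrics.} Let $h$ be the right side of
(\ref{eqmain}), and let $v=a\,\partial_r+b\,\partial_\theta$. Since
$\langle e,\Phi_\theta\rangle=dr(\Phi_\theta)=0$, we have
$|ae+b\Phi_\theta|=|v|_h$. The vector $d\Phi(v)$ differs from $ae+b\Phi_\theta$
by $a(\Phi_r-e)$, and $|a|\leq|v|_h$. So for $r<\eps$, with
$\eta=C\eps^\alpha$ from (\ref{eqradial}),
$$(1-\eta)|v|_h\leq|d\Phi(v)|\leq(1+\eta)|v|_h.$$
If $\eps_0$ is small then $\eta\leq1/2$, and therefore
$\Phi^*g\approx_{1+6\eta}h$ on $(0,\eps)\times S^1$. This is (\ref{eqmain}).

It remains to make the constants independent of $p$. We have $\alpha(p)=1$ for
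all but finitely many $p$, so there is $\alpha_0>0$ smaller than every
$\alpha(p)$. For each $p$, choosing $\eps_0$ small gives
$6\eta\leq\eps^{\alpha_0}$ for all $\eps\leq\eps_0$.
\end{proof}

\section{Proofs of the two estimates}\label{secest}

We use the following two facts; see \cite{D}, \cite{DD} and \cite{DM}.
\begin{enumerate}
\item[(F)] {\em Uniform finiteness.} A definable set has finitely many connected
components, and they are definable. If $A\subset\R^m\times\R^n$ is definable,
then the number of components of $\{x:(t,x)\in A\}$ is bounded independently of
$t\in\R^m$.
\item[(P)] {\em Puiseux expansion.} A definable function $(0,a)\to\R$ is given,
for small $r$, by a convergent series $\sum_{n\geq n_0}a_nr^{n/q}$, with
integers $n_0$ and $q\geq1$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lradial}]
Let $P_x$ be the $g$-orthogonal projection onto $T_xV$. Then
$\mu(x)=|e-P_xe|$, the distance of $e$ from $T_xV$, is continuous and definable
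on $S$. We first show that $\mu\leq Cr^\alpha$.

The set $r(S)$ accumulates at $0$, so by (F) it contains an interval $(0,a)$.
For $r<a$, consider the points of the compact set $S\cap\{\|x\|=r\}$ at which
$\mu$ is largest, and let $\xi(r)$ be the lexicographically first of them. The
curve $\xi$ is definable and $\|\xi(r)\|=r$. By (P), for small $r$,
$$\xi(r)=\sum_{n\geq q}v_nr^{n/q},\qquad v_n\in\R^N.$$
Thus $\xi(r)/r$ and $\xi'(r)$ are both $v_q+O(r^{1/q})$. The first is the value
of $e$ at $\xi(r)$, and the second is tangent to $V$ there. Hence
$\mu(\xi(r))\leq Cr^{1/q}$, and by the choice of $\xi$ the claim holds with
$\alpha=1/q$.

If $p\in V_0$, then $V$ is locally the graph over $T_pV$ of a smooth map
vanishing to second order. In that case $x$ is within $O(r^2)$ of the linear
space $T_xV$, so the claim holds with $\alpha=1$.

Choose $\eps_0$ so that $\mu\leq1/2$ on $S$, and put $X=P_xe/|P_xe|^2$. This
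tangent field is smooth and definable, and $dr(X)=\langle e,X\rangle=1$. So
$W=X-e$ is orthogonal to $e$, and
$$|W|^2=|X|^2-1=\frac{\mu^2}{1-\mu^2}\leq2\mu^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lvar}]
Let $n(r,t)$ be the number of points of $A_{r,t}=\{x\in K_r:f(x)=t\}$. Banach's
formula, which is the area formula in dimension one, states that
\begin{equation}\label{eqbanach}
\int_{K_r}|df|=\int_\R n(r,t)\,dt.
\end{equation}
The left side is finite, so for each $r$ the set $A_{r,t}$ is finite for almost
all $t$. The sets $A_{r,t}$ form a definable family. By (F), the finite ones
have at most $M$ points, with $M$ independent of $r$ and $t$. Finally,
$n(r,t)=0$ for $t$ outside the interval $f(K_r)$, whose length is
$\osc_{K_r}f$.
\end{proof}

\section{Cones and horns}\label{sechorns}

Here we deduce Theorem \ref{thorns}. For a component $K$, the function
$$D(r)=\sum_{j=1}^N\osc_{K_r}x_j$$
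is definable, and $0<D(r)\leq2Nr$. By (P), it is asymptotic to a positive
multiple of $r^\gamma$ for some rational $\gamma\geq1$. The length $l(r)$ is
comparable to $\sum_j\int_{K_r}|dx_j|$, and by Lemma \ref{lvar} this sum lies
between $D(r)$ and $CD(r)$. So, for small $\eps_0$,
\begin{equation}\label{eqorder}
C^{-1}r^\gamma\leq l(r)\leq Cr^\gamma\qquad(0<r<\eps_0).
\end{equation}

Let $(Z,d_Z)$ be glued from horns of height $\eps_0$ with these exponents, one
for each component $K$. The maps of Theorem \ref{tmain} combine to a bijection
$\Phi:Z\to B_{\eps_0}(p)$ that sends the tip to $p$ and preserves $r$. By
(\ref{eqmain}) and (\ref{eqorder}), it changes the lengths of curves away from
the tip by at most a fixed factor $L\geq1$.

Let $y,z\in Z$ have $r(y),r(z)<\eps_0/2$. Taking images of curves within one
horn, or of two radial segments, we get
$d(\Phi(y),\Phi(z))\leq L\,d_Z(y,z)$. For the opposite bound, consider a curve
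in $V$ from $\Phi(y)$ to $\Phi(z)$. If it stays in $S$, then it stays in one
component, and its length is at least $L^{-1}d_Z(y,z)$. Otherwise it meets $p$
or the set $\{r\geq\eps_0\}$. Since $r$ is $1$-Lipschitz, its length is then at
least $r(y)+r(z)\geq d_Z(y,z)$.

So $\Phi$ is bi-Lipschitz from $Z\cap\{r<\eps_0/2\}$ onto $B_{\eps_0/2}(p)$. The
former is the space glued from horns of height $\eps_0/2$. Indeed, truncation
does not change distances, because the maps
$(r,\theta)\mapsto(\min(r,\rho),\theta)$, $\rho>0$, do not increase lengths.
\qed

\section{The leading term of $l(r)$}\label{seclead}

Here we prove Theorem \ref{tlead}. With $\gamma$ as in (\ref{eqorder}) and the
Euclidean product $v\cdot x$, put
$$\nu_r(v)=r^{-\gamma}\int_{K_r}|d(v\cdot x)|,\qquad v\in\R^N.$$
Each $\nu_r$ is a seminorm, and $\nu_r(v)\leq C\|v\|$ by (\ref{eqorder}).

The function $(r,v)\mapsto\nu_r(v)$ is definable. To see this, let $E_k(r,v)$ be
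the set of values that $v\cdot x$ takes at least $k$ times on $K_r$. By
(\ref{eqbanach}) and (F), there is an $M$, independent of $r$ and $v$, such that
$r^\gamma\nu_r(v)$ is the sum of the measures of $E_1(r,v),\dots,E_M(r,v)$. By
(F) again, each of these sets consists of a bounded number of intervals and
points. Its measure is a sum of differences of endpoints, and so is definable in
$(r,v)$.

By (P), the bounded function $r\mapsto\nu_r(v)$ has a limit $\nu_0(v)$ as
$r\to0$. The $\nu_r$ have a common Lipschitz constant, so the convergence is
uniform on the unit sphere. Thus the definable function
$\max_{\|v\|=1}|\nu_r(v)-\nu_0(v)|$ tends to zero. By (P) it is $O(r^\beta)$ for
some $\beta\in(0,1]$.

The average of $|v\cdot u|$ over unit vectors $v$ is a fixed positive multiple
of $\|u\|$. Averaging $\nu_r$ therefore shows that the Euclidean length of $K_r$
is $r^\gamma(c+O(r^\beta))$ for some $c\geq0$. Since
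$g_{ij}=\delta_{ij}+O(r)$, the same holds for $l(r)$, and $c>0$ by
(\ref{eqorder}).
\qed

\begin{thebibliography}{99}

\bibitem{Ba} S.~Banach, {\em Sur les lignes rectifiables et les surfaces dont
l'aire est finie}, Fund. Math. 7 (1925), 225--236.

\bibitem{Bi1} L.~Birbrair, {\em Local bi-Lipschitz classification of
2-dimensional semialgebraic sets}, Houston J. Math. 25 (1999), 453--472.

\bibitem{Bi2} L.~Birbrair, {\em Lipschitz geometry of curves and surfaces
definable in o-minimal structures}, Illinois J. Math. 52 (2008), 1325--1353.

\bibitem{BG} L.~Birbrair and A.~Gabrielov, {\em Lipschitz geometry of real
semialgebraic surfaces}, arXiv:2212.05511.

\bibitem{DD} J.~Denef and L.~van den Dries, {\em $p$-adic and real subanalytic
sets}, Ann. of Math. 128 (1988), 79--138.

\bibitem{D} L.~van den Dries, {\em A generalization of the Tarski--Seidenberg
theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986),
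189--193.

\bibitem{DM} L.~van den Dries and C.~Miller, {\em Geometric categories and
o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{Gr} D.~Grieser, {\em Local geometry of singular real analytic
surfaces}, Trans. Amer. Math. Soc. 355 (2003), 1559--1577; arXiv:math/9901062.
Our description of the proofs follows the preprint of January 1999.

\bibitem{LR} J.-M.~Lion and J.-P.~Rolin, {\em Int\'egration des fonctions
sous-analytiques et volumes des sous-ensembles sous-analytiques}, Ann. Inst.
Fourier 48 (1998), 755--767.

\bibitem{Mi} J.~Milnor, {\em Singular points of complex hypersurfaces}, Ann. of
Math. Studies 61, Princeton University Press, 1968.

\bibitem{Mo} F.~Mosca, {\em A problem for isolated singularities of surfaces},
arXiv:2608.19452.

\bibitem{PSS} L.~H.~Pinheiro, J.~E.~Sampaio and E.~C.~da Silva,
{\em Gauss--Bonnet theorem for o-minimal surfaces with isolated singularities},
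arXiv:2611.24879.

\end{thebibliography}

\end{document}
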